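\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathfrak{H}}
\newcommand{\sS}{\mathfrak{S}}
\newcommand{\sN}{\mathfrak{N}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arccot}{arccot}

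\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Spectral shift functions and arbitrary Weyl functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrndt, Gesztesy, and Nakamura represented the spectral shift function of two self-adjoint operators $A$, $B$ by the logarithm of a Weyl function $M$. They assumed a common spectral gap, a sign condition, boundedness of $M$ and $M^{-1}$, and several Schatten class conditions. We remove all of these assumptions and require only that $f(B)-f(A)$ be of trace class for $f\in C_0^\infty(\dR)$, which is needed to state the trace formula. For every quasi boundary triple, a spectral shift function is then expressed by the logarithms of compressions of $M$ and $-M^{-1}$. The formula without compressions gives either a spectral shift function or $+\infty$ almost everywhere, and we determine which case occurs. The result is applied to elliptic operators with bounded measurable coefficients on Lipschitz domains.
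\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

Suppose that $A$ and $B$ are self-adjoint operators in a separable Hilbert space $\sH$ such that
\begin{equation}\label{loc}
 f(B)-f(A)\in\sS_1(\sH)\quad\text{for all } f\in C_0^\infty(\dR).
\end{equation}
By a \emph{spectral shift function} for the pair $\{A,B\}$ we mean a real-valued function $\xi\in L^1_{\rm loc}(\dR)$ which satisfies
\begin{equation}\label{tf}
 \tr\bigl(f(B)-f(A)\bigr)=\int_\dR f'(\lambda)\,\xi(\lambda)\,d\lambda
\end{equation}
for all $f\in C_0^\infty(\dR)$. Such a function is unique up to an additive constant. Without \eqref{loc} the left-hand side of \eqref{tf} is undefined, so this hypothesis cannot be weakened. It follows from the customary condition
\begin{equation}\label{pow}
 (B-z)^{-m}-(A-z)^{-m}\in\sS_1(\sH),\quad z\in\dC\setminus\dR,
\end{equation}
for any one $m\in\dN$ (see Proposition~\ref{crit}). The converse is false: if $A$ is diagonal with eigenvalues $\log j$, $j\in\dN$, and $B=A+I$, then \eqref{loc} holds and \eqref{pow} fails for every $m$.

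The trace formula is due to Lifshits \cite{L52} and Krein \cite{K53}. Its validity under \eqref{pow} with odd $m$ was shown by Yafaev \cite{Y05}, and its validity under local trace class conditions was studied by Koplienko \cite{K77}. We refer to \cite{Y92} for the general theory, and to \cite{APZ26} for recent work on relatively trace class perturbations. For $B-A\in\sS_1$, Carey \cite{C76} and Gesztesy, Makarov, and Naboko \cite{GMN99} expressed $\xi$ through logarithms of operator-valued Nevanlinna functions. In \cite{GMN99} an indefinite perturbation is split into its positive and negative parts, and $\xi$ appears as a difference of two traces. An index formula of Gesztesy and Makarov \cite{GM00} was extended beyond the trace class by Pushnitski \cite{P01}. He treats $B=A+G^*JG$ with $G(|A|+I)^{-1/2}$ compact and $J$ boundedly invertible, assuming a local Hilbert--Schmidt condition on $G$ and $F(B)-F(A)\in\sS_1$ for a suitable function $F$. Formulas in terms of Weyl functions were given in \cite{BMN08,LSY01} for finite deficiency indices and, by means of perturbation determinants, in \cite{MN12} for $m=1$. A determinant formula involving Dirichlet-to-Neumann maps is due to Carron \cite{C02}.

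The closest earlier result is the theorem of Behrndt, Gesztesy, and Nakamura \cite[Theorem~4.1]{BGN}, see also \cite{BGN2}. For an operator-valued Nevanlinna function $N$ and an orthonormal basis $(\psi_l)$ put
\begin{equation}\label{xiN}
 \xi_N(\lambda)=\sum_l\lim_{\varepsilon\downarrow0}\pi^{-1}\bigl(\Im\log N(\lambda+i\varepsilon)\,\psi_l,\psi_l\bigr)\in[0,\infty].
\end{equation}
Let $M$ be the Weyl function and $\gamma$ the $\gamma$-field of a quasi boundary triple for $\{A,B\}$. Their theorem states that $\xi_{\ol M}$ is a spectral shift function, provided that
\begin{itemize}
\item[(a)] $(A-\lambda_0)^{-1}\geq(B-\lambda_0)^{-1}$ for some real $\lambda_0\in\rho(A)\cap\rho(B)$;
\item[(b)] $A\cap B$ is densely defined;
\item[(c)] the values of $M$ and $M^{-1}$ are bounded operators;
\item[(d)] the derivatives of $\gamma$ and $M$ satisfy three families of $\sS_p$-conditions, the first of which implies \eqref{pow} for an odd $m$.
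\end{itemize}
Indefinite perturbations are covered there if one can find a third operator $C$ such that both $\{C,A\}$ and $\{C,B\}$ satisfy (a)--(d).

The purpose of this paper is to show that none of (a)--(d) is needed. Assume only \eqref{loc}, and take any quasi boundary triple. The eigenvalue problem
\begin{equation}\label{pencil0}
 \Re M(i)\,\varphi=\theta\,\Im M(i)\,\varphi
\end{equation}
determines two orthogonal subspaces $\cG_+$ and $\cG_-$ of the boundary space, corresponding to $\theta\geq0$ and $\theta<0$. Let $M_+$ be the compression of $M$ to $\cG_+$, and let $M_-$ be the compression of $-M^{-1}$ to $\cG_-$. Our main result, Theorem~\ref{main}, states that
\begin{equation}\label{mainformula}
 \xi=\xi_{M_+}-\xi_{M_-}
\end{equation}
is a spectral shift function. It also settles when the formula of \cite{BGN} itself is valid. If $\wh M$ arises from $M$ by passing to any self-adjoint extension of $\Re M(i)$, and $\kappa\in\{0,1,\dots,\infty\}$ is the rank of the negative spectral projection of this extension, then
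\begin{equation*}
 \xi_{\wh M}=\xi+\kappa .
\end{equation*}
Thus $\xi_{\wh M}$ is a spectral shift function if $\kappa<\infty$, and it is infinite almost everywhere otherwise. The representation in \cite{BGN} is contained in Corollary~\ref{gap}. We claim no novelty for the mere existence of $\xi$, or for its weighted integrability under \eqref{pow}, although both are proved again below.

The argument in \cite{BGN} takes the trace of a derivative of $\log M$, which need not be of trace class here. We use finite sections instead. In Section~\ref{seclog} we show, with no compactness assumption, that $\xi_N$ is the increasing limit of the corresponding functions for the finite sections of $N$. In Section~\ref{secloc} the sections of $M$ along the eigenvectors of \eqref{pencil0} are identified by the spectral averaging method of Birman and Solomyak \cite{BS75}, and local trace norm estimates allow us to pass to the limit. The splitting in \eqref{mainformula} is modeled on \cite{GMN99}.

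In Section~\ref{secell} we consider elliptic operators with bounded measurable coefficients on a Lipschitz domain with compact boundary, in any dimension $n\geq2$. The spectral shift function of the Neumann and Dirichlet realizations turns out to be $\xi_\cN$, where $\cN$ is the Neumann-to-Dirichlet map in $L^2(\partial\Omega)$, and the same holds for Robin conditions. The corresponding application in \cite[Section~5]{BGN} compares two Robin realizations and assumes a smooth boundary and smooth coefficients.

We conclude with some notation. Hilbert spaces are separable, and scalar products are linear in the first entry. The symbols $\cL$ and $\sS_p$ stand for bounded operators and Schatten classes, and $\|\cdot\|_1$ is the trace norm. We write $R_A(z)=(A-z)^{-1}$, and $E_A$ for the spectral measure of $A$. Relations between functions of $\lambda\in\dR$ are meant to hold almost everywhere. Finally, $\arccot$ takes values in $(0,\pi)$, and $d\mu(\lambda)=\pi^{-1}(1+\lambda^2)^{-1}d\lambda$.

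\section{Quasi boundary triples and Cayley transforms}\label{secqbt}

In this section we collect the necessary facts on quasi boundary triples and construct the functions $M_\pm$. Operators are identified with their graphs, and elements of a linear relation in $\sH$ are written as $\wh u=\{u,u'\}$.

\begin{definition}\label{qbt}
Let $T$ be a linear relation in $\sH$, let $\cG$ be a Hilbert space, and let $\Gamma_0,\Gamma_1:T\to\cG$ be linear. We call $\{\cG,\Gamma_0,\Gamma_1\}$ a \emph{quasi boundary triple for} $\{A,B\}$ if
\begin{itemize}
\item[$(i)$] $(u',v)-(u,v')=(\Gamma_1\wh u,\Gamma_0\wh v)-(\Gamma_0\wh u,\Gamma_1\wh v)$ for all $\wh u,\wh v\in T$;
\item[$(ii)$] $(\Gamma_0,\Gamma_1)^\top$ has dense range in $\cG\times\cG$;
\item[$(iii)$] $\ker\Gamma_0=A$ and $\ker\Gamma_1=B$.
\end{itemize}
\end{definition}

Then $\ol T=(A\cap B)^*$, so this is a quasi boundary triple in the sense of Behrndt and Langer \cite{BL07}. If $A\cap B$ is densely defined, we are in the setting of \cite[Section~4]{BGN}.

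For $z\in\rho(A)$ and $\varphi\in\ran\Gamma_0$ there is a unique $\wh u=\{u,zu\}\in T$ with $\Gamma_0\wh u=\varphi$. The $\gamma$-field and the Weyl function are defined by $\gamma(z)\varphi=u$ and $M(z)\varphi=\Gamma_1\wh u$. The following properties are known, see \cite{BL07}, \cite[Section~3]{BLL13}, and \cite[Section~2]{BGN}. The operator $\gamma(z)$ is bounded and injective, $M(z)\subset M(\ol z)^*$, and for $z,z_0\in\rho(A)$,
\begin{gather}
 \gamma(\ol z)^*h=\Gamma_1\{R_A(z)h,\,h+zR_A(z)h\},\quad h\in\sH,\label{gstar}\\
 \gamma(z)=(A-z_0)R_A(z)\gamma(z_0),\qquad M(z)-M(\ol{z_0})=(z-\ol{z_0})\gamma(z_0)^*\gamma(z).\label{gm}
\end{gather}
For $z\in\rho(A)\cap\rho(B)$ the operator $M(z)$ maps $\ran\Gamma_0$ bijectively onto $\ran\Gamma_1$, and
\begin{equation}\label{krein}
 R_B(z)-R_A(z)=-\gamma(z)M(z)^{-1}\gamma(\ol z)^*.
\end{equation}
The \emph{transposed triple} $\{\cG,\Gamma_1,-\Gamma_0\}$ is a quasi boundary triple for $\{B,A\}$, with $\gamma$-field $\wt\gamma=\gamma M^{-1}$ and Weyl function $\wt M=-M^{-1}$.

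Put $K=\ol{\gamma(i)}$ and $\Theta=\Re M(i):=\frac12(M(i)+M(-i))$. Then $\Theta$ is symmetric on $\ran\Gamma_0$, and \eqref{gm} gives
\begin{equation}\label{mform}
 M(z)=\Theta+K^*(I+zA)R_A(z)K,\qquad M(\pm i)=\Theta\pm iK^*K.
\end{equation}
By \eqref{gstar}, the range of $(\Gamma_0,\Gamma_1)^\top$ consists of the pairs $\{\varphi,\Theta\varphi+K^*h\}$ with $\varphi\in\ran\Gamma_0$ and $h\in\sH$. If $\psi\in\dom\Theta^*$ and $K\psi=0$, then $\{-\Theta^*\psi,\psi\}$ is orthogonal to all of them. Hence
\begin{equation}\label{inj}
 \ker K\cap\dom\Theta^*=\{0\}.
\end{equation}
For a self-adjoint extension $\wh\Theta$ of $\Theta$ in $\cG$ we set
\begin{equation}\label{mhat}
 \wh M(z)=\wh\Theta+K^*(I+zA)R_A(z)K.
\end{equation}
If $M(z)$ is bounded, then $\wh M(z)=\ol{M(z)}$. By \eqref{inj}, $\Im(\wh M(z)\psi,\psi)>0$ for $z\in\dC_+$ and $0\neq\psi\in\dom\wh\Theta$, and likewise for $M$.

Let $U_A=(A-i)(A+i)^{-1}$, define $U_B$ in the same way, and put
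\begin{equation*}
 V=R_B(-i)-R_A(-i),\qquad W=U_A^*U_B.
\end{equation*}
Since $\gamma(-i)=U_A\gamma(i)$, formula \eqref{krein} yields
\begin{equation}\label{W}
 W-I=-2iU_A^*V=2iKM(-i)^{-1}K^*.
\end{equation}
Suppose now that $V$ is compact. Then $W=e^{iH}$, where
\begin{equation}\label{H}
 H=\sum_{j\in J}h_j(\,\cdot\,,e_j)e_j,\qquad h_j\in(-\pi,\pi]\setminus\{0\},\quad J\subseteq\dN,
\end{equation}
is compact and $(e_j)_{j\in J}$ is an orthonormal basis of $\ker(W-I)^\perp$. We put
\begin{equation*}
 \theta_j=\cot(h_j/2),\qquad J_+=\{j\in J\,|\,\theta_j\geq0\},\qquad J_-=\{j\in J\,|\,\theta_j<0\}.
\end{equation*}
Thus $h_j>0$ precisely for $j\in J_+$, and $|\theta_j|\to\infty$ if $J$ is infinite.

\begin{lemma}\label{pencil}
Let $V$ be compact. Then $(e_j)_{j\in J}$ is an orthonormal basis of $\ol{\ran K}$, and there are unique $\varphi_j\in\ran\Gamma_0$ with $K\varphi_j=e_j$. They satisfy
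\begin{equation}\label{eig}
 \Theta\varphi_j=\theta_jK^*K\varphi_j ,
\end{equation}
and every solution of \eqref{pencil0} is a linear combination of those $\varphi_j$ for which $\theta_j=\theta$.
\end{lemma}

\begin{proof}
One has $2i(e^{ih_j}-1)^{-1}=\theta_j-i$. Put $\varphi_j=(\theta_j-i)M(-i)^{-1}K^*e_j$. Then \eqref{W} gives $K\varphi_j=e_j$, and $M(-i)\varphi_j=(\theta_j-i)K^*K\varphi_j$, which is \eqref{eig}. Recall that $K$ is injective on $\ran\Gamma_0$. This gives uniqueness, and with \eqref{W} it shows that $We=e$ implies $K^*e=0$. Hence $\ol{\ran K}=\ker(W-I)^\perp$. Finally, if $\varphi$ solves \eqref{pencil0}, then $WK\varphi=(\theta+i)(\theta-i)^{-1}K\varphi$ by \eqref{W}.
\end{proof}

For the transposed triple, $W$ is replaced by $W^*$, the number $\theta_j$ by $-\theta_j$, and the vector $\varphi_j$ by $M(i)\varphi_j$. Define
\begin{equation*}
 \cD_+=\spn\{\varphi_j\,|\,j\in J_+\},\quad \cD_-=\spn\{M(i)\varphi_j\,|\,j\in J_-\},\quad \cG_\pm=\ol{\cD_\pm},
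\end{equation*}
and let $P_\pm$ be the orthogonal projections onto $\cG_\pm$. These spaces depend only on $M(\pm i)$. They are mutually orthogonal, because $(M(i)\varphi_k,\varphi_j)=(\theta_k+i)\delta_{jk}$. The operator $P_+\Theta|_{\cD_+}$ is nonnegative and densely defined in $\cG_+$. Replacing it by its Friedrichs extension in \eqref{mform}, and proceeding in the same way for the transposed triple, we obtain functions $M_\pm$ in $\cG_\pm$ with
\begin{equation}\label{mpm}
 M_+(z)\supset P_+M(z)|_{\cD_+},\qquad M_-(z)\supset-P_-M(z)^{-1}|_{\cD_-},\qquad z\in\dC_+.
\end{equation}
When $M(z)$ and $M(z)^{-1}$ are bounded, $M_\pm(z)$ are ordinary compressions.

\begin{remark}
Every pair $\{A,B\}$ admits a triple. Take $\cG=\ker(W-I)^\perp$ and the self-adjoint operator $\Theta=i(W+I)(W-I)^{-1}$ in $\cG$. Let $T$ consist of the elements $\wh u=\{v+\varphi,Av+i\varphi\}$ with $v\in\dom A$ and $\varphi\in\dom\Theta$. A direct computation shows that $\Gamma_0\wh u=\varphi$ and $\Gamma_1\wh u=P_\cG(A+i)v+(\Theta+i)\varphi$ satisfy Definition~\ref{qbt}.
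\end{remark}

\section{Logarithms of Nevanlinna functions and finite sections}\label{seclog}

This section is independent of the operators $A$ and $B$. We extend \eqref{xiN} to unbounded and noninvertible functions and show that $\xi_N$ can be computed from matrices.

Let $D$ be a maximal dissipative operator in $\cG$, so that $\Im(Du,u)\geq0$ and $\dC_-\subset\rho(D)$. The compression $F_D$ of the spectral measure of a self-adjoint dilation of $D$ is the unique positive operator measure with $F_D(\dR)=I$ and
\begin{equation*}
 (D-w)^{-1}=\int_\dR(t-w)^{-1}\,dF_D(t),\quad w\in\dC_-.
\end{equation*}
For bounded Borel functions $\chi$ we write $\chi(D)=\int\chi\,dF_D$, and we define
\begin{equation}\label{imlog}
 \Im\log D:=\pi F_D((-\infty,0)).
\end{equation}
If $D$ is bounded and boundedly invertible, this is the imaginary part of the logarithm used in \cite{BGN,GMN99}, by \cite[Lemma~2.7]{GMN99}.

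Let $\sN(\cG)$ be the class of functions $N(z)=\Theta+N_1(z)$, where $\Theta$ is self-adjoint in $\cG$ and $N_1:\dC_+\to\cL(\cG)$ is holomorphic with $\Im N_1\geq0$. The functions $\wh M$ and $M_\pm$ are of this type. For $N\in\sN(\cG)$ and bounded Borel $\chi$, the function $z\mapsto\chi(N(z))$ is bounded and harmonic. Indeed, this is clear for $\chi(t)=(t-w)^{-1}$ with $w\in\dC\setminus\dR$, and it is preserved by linear combinations and bounded pointwise limits.

By Fatou's theorem and separability, a bounded harmonic function $\Phi:\dC_+\to\cL(\cG)$ has weak boundary values $\Phi(\lambda+i0)$ a.e., and it is their Poisson integral. If $0\leq\Phi\leq I$, we put $\tau_\Phi(\lambda)=\tr\Phi(\lambda+i0)\in[0,\infty]$. In particular, \eqref{xiN} is well defined and independent of the basis for all $N\in\sN(\cG)$, since $\xi_N=\tau_\Phi$ for $\Phi=\pi^{-1}\Im\log N$.

\begin{lemma}\label{harm}
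Let $\Phi_n$ and $\Phi$ be harmonic on $\dC_+$, with values between $0$ and $I$ in $\cL(\cG)$ and $\cL(\cG')$, respectively, where $\cG'$ is a closed subspace of $\cG$.
\begin{itemize}
\item[$(i)$] Suppose $(\Phi(z)u,u)\leq\liminf_n(\Phi_n(z)u,u)$ for $u\in\cG'$ and $z\in\dC_+$. If $\tau_{\Phi_n}\leq\eta$ for all $n$, with $\eta:\dR\to[0,\infty]$ measurable, then $\tau_\Phi\leq\eta$.
\item[$(ii)$] If $\sup_z\|\Phi_1(z)-\Phi_0(z)\|_1<\infty$ and $\tr(\Phi_1(z)-\Phi_0(z))\leq0$ for all $z\in\dC_+$, then $\tau_{\Phi_1}\leq\tau_{\Phi_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $\psi_1,\dots,\psi_r\in\cG'$ be orthonormal. The functions $\sum_l(\Phi_n(z)\psi_l,\psi_l)$ are majorized by the Poisson integral of $\min\{r,\eta\}$. Hence so is $\sum_l(\Phi(z)\psi_l,\psi_l)$. Take boundary values, and let the $\psi_l$ exhaust a basis of $\cG'$.

$(ii)$ Put $\Psi=\Phi_1-\Phi_0$. The trace norm is weakly lower semicontinuous, so $\|\Psi(\cdot+i0)\|_1$ is bounded. By Fubini's theorem, $\tr\Psi$ is the Poisson integral of $\tr\Psi(\cdot+i0)$. The latter function is therefore nonpositive, and $\tau_{\Phi_1}=\tau_{\Phi_0}+\tr\Psi(\cdot+i0)$.
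\end{proof}

We shall use $(i)$ in the following form. Let $N_n\in\sN(\cG)$ and $N\in\sN(\cG')$, and suppose that for each $z\in\dC_+$ and all sufficiently large $s>0$,
\begin{equation}\label{resconv}
 \bigl((N_n(z)+is)^{-1}u,u\bigr)\to\bigl((N(z)+is)^{-1}u,u\bigr),\quad u\in\cG'.
\end{equation}
Then the measures $(F_{N_n(z)}u,u)$ converge vaguely to $(F_{N(z)}u,u)$. Since $(-\infty,0)$ is open, Lemma~\ref{harm}$(i)$ applies and gives
\begin{equation}\label{lsc}
 \xi_N\leq\sup\nolimits_n\xi_{N_n}.
\end{equation}

\begin{lemma}\label{mono}
If $N\in\sN(\cG)$ and $0\leq Q\in\cL(\cG)$, then $\xi_{N+Q}\leq\xi_N$.
\end{lemma}

\begin{proof}
The operator $Q$ is a strong limit of nonnegative operators of finite rank. By \eqref{lsc} we may therefore assume that $Q$ has finite rank.

Let $D$ be maximal dissipative and put $Z_D(s)=\int e^{ist}\,dF_D(t)$. For $s\geq0$ this is the contraction semigroup generated by $iD$, and $Z_D(-s)=Z_D(s)^*$. For $s\geq0$, Duhamel's formula reads
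\begin{equation*}
 Z_{D+Q}(s)-Z_D(s)=i\int_0^1\!\!\int_0^sZ_{D+rQ}(s')\,Q\,Z_{D+rQ}(s-s')\,ds'\,dr.
\end{equation*}
Using cyclicity of the trace, and taking adjoints when $s<0$, we obtain for all $s\in\dR$
\begin{equation}\label{duh}
\begin{split}
 \|Z_{D+Q}(s)-Z_D(s)\|_1&\leq|s|\tr Q,\\
 \tr\bigl(Z_{D+Q}(s)-Z_D(s)\bigr)&=is\int_0^1\tr\bigl(QZ_{D+rQ}(s)\bigr)\,dr.
\end{split}
\end{equation}

Let $\chi\in C^\infty(\dR)$ be nonincreasing, equal to $1$ near $-\infty$, and equal to $0$ on $[0,\infty)$. Write $\chi'(t)=\int e^{ist}k(s)\,ds$ with a Schwartz function $k$. Then
\begin{equation*}
 \chi(t)=\lim_{\delta\downarrow0}\int_{|s|>\delta}\frac{e^{ist}-1}{is}\,k(s)\,ds.
\end{equation*}
The convergence is bounded, because $\int_\delta^1s^{-1}\sin(st)\,ds$ is bounded uniformly in $\delta$ and $t$. Hence
\begin{equation*}
 \chi(D+Q)-\chi(D)=\int_\dR\frac{Z_{D+Q}(s)-Z_D(s)}{is}\,k(s)\,ds.
\end{equation*}
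By \eqref{duh}, this operator has trace norm at most $\|k\|_{L^1}\tr Q$, and its trace is
\begin{equation*}
 \int_0^1\tr\bigl(Q\chi'(D+rQ)\bigr)\,dr\leq0.
\end{equation*}
Now take $D=N(z)$. Lemma~\ref{harm}$(ii)$ gives $\tau_{\chi(N+Q)}\leq\tau_{\chi(N)}\leq\xi_N$. Finally, let $\chi$ increase to the indicator function of $(-\infty,0)$ and apply Lemma~\ref{harm}$(i)$.
\end{proof}

For a finite-dimensional subspace $\cF\subset\dom\Theta$ we call $N_\cF(z)=P_\cF N(z)|_\cF$ a \emph{finite section} of $N$, and we write $\xi_{N,\cF}$ for $\xi_{N_\cF}$.

\begin{theorem}\label{sections}
Let $N=\Theta+N_1\in\sN(\cG)$. Then the following holds.
\begin{itemize}
\item[$(i)$] $\xi_{N,\cF}\leq\xi_N$ for every finite-dimensional $\cF\subset\dom\Theta$.
\item[$(ii)$] Let $\cF_1\subset\cF_2\subset\cdots$ be finite-dimensional subspaces of $\dom\Theta$. Suppose that their union is a core of $\Theta$, or that $\Theta$ is bounded from below and their union is a form core. Then $\xi_{N,\cF_n}$ increases to $\xi_N$.
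\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Write $N=(N_{kl})_{k,l=1,2}$ with respect to $\cG=\cF\oplus\cF^\perp$. Since $\cF\subset\dom\Theta$, the entries $N_{12}$ and $N_{21}$ are bounded, and $N_{22}\in\sN(\cF^\perp)$. For $s>0$, the compression of $(N+n(I-P_\cF)+is)^{-1}$ to $\cF$ equals
\begin{equation*}
 \bigl(N_\cF+is-N_{12}(N_{22}+n+is)^{-1}N_{21}\bigr)^{-1}.
\end{equation*}
By dominated convergence, $(N_{22}+n+is)^{-1}=\int(t+n+is)^{-1}dF_{N_{22}}(t)$ tends weakly to zero as $n\to\infty$. As $\cF$ is finite-dimensional, \eqref{resconv} holds with $N_n=N+n(I-P_\cF)$ and limit $N_\cF$. The assertion follows from \eqref{lsc} and Lemma~\ref{mono}.

$(ii)$ By $(i)$, applied to $N_{\cF_{n+1}}$ and to $N$, the sequence is nondecreasing and bounded by $\xi_N$. Let $Q_n=P_{\cF_n}$ and $\Theta_n=Q_n\Theta Q_n$. Then $Q_n\to I$ strongly, and $\Theta_n\to\Theta$ in the strong resolvent sense. In the first case this holds because $\Theta_nu\to\Theta u$ on a core. In the second case it holds because, for large $s>0$, the vector $(\Theta_n+s)^{-1}Q_nu$ is the projection of $(\Theta+s)^{-1}u$ onto $\cF_n$ in the scalar product given by the form of $\Theta+s$.

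A Neumann series now shows that $N_n=\Theta_n+Q_nN_1Q_n$ satisfies \eqref{resconv} for $s>\|N_1(z)\|$. Since $N_n=N_{\cF_n}\oplus0$, we have $\xi_{N_n}=\xi_{N,\cF_n}$ by \eqref{imlog}. Now apply \eqref{lsc}.
\end{proof}

For a matrix $D$ with $\Im D>0$, the number $\tr\Im\log D$ is the sum of the arguments, taken in $(0,\pi)$, of the eigenvalues of $D$. It is thus a continuous branch of $\arg\det D$.

\begin{lemma}\label{matrix}
Let $\dim\cF=r<\infty$, and let $N\in\sN(\cF)$ satisfy $\Im N(z)>0$ on $\dC_+$.
\begin{itemize}
\item[$(i)$] The functions $\tr\Im\log N$ and $\xi_N$ do not change if $N(z)$ is replaced by its Gram matrix $\bigl((N(z)\psi_k,\psi_l)\bigr)_{l,k}$ in an arbitrary basis of $\cF$.
\item[$(ii)$] If $\vartheta_1,\dots,\vartheta_r$ are the eigenvalues of $\Re N(i)\psi=\vartheta\Im N(i)\psi$, then
\[
 \int_\dR\xi_N\,d\mu=\pi^{-1}\sum_{l=1}^r\arccot\vartheta_l.
\]
\item[$(iii)$] For every subspace $\cF'\subset\cF$ one has $0\leq\xi_N-\xi_{N,\cF'}\leq r-\dim\cF'$.
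\end{itemize}
\end{lemma}

\begin{proof}
The function $Y\mapsto\tr\Im\log(Y^*N(z)Y)$ is continuous on the connected group of invertible matrices, and it is congruent to $\arg\det N(z)$ modulo $2\pi$. Hence it is constant, which proves $(i)$. For $(ii)$, use the Poisson formula at $z=i$ and a basis in which the Gram matrix of $N(i)$ is diagonal with entries $\vartheta_l+i$. The lower bound in $(iii)$ is Theorem~\ref{sections}$(i)$. The upper bound is the same statement for $N^\sharp(z)=-N(-\ol z)^*$, since $\xi_{N^\sharp}(\lambda)=r-\xi_N(-\lambda)$, and similarly for the section.
\end{proof}

Combining Theorem~\ref{sections}$(ii)$ with Lemma~\ref{matrix}$(i)$, we obtain an analog of Sylvester's law of inertia.

\begin{corollary}\label{sylv}
Let $N\in\sN(\cG)$ have bounded values, with $\Im(N(z)u,u)>0$ for $u\neq0$. If $Y\in\cL(\cG',\cG)$ is injective and has dense range, then $\xi_{Y^*NY}=\xi_N$.
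\end{corollary}

\section{Local trace class conditions and spectral averaging}\label{secloc}

We return to the pair $\{A,B\}$. Let $\zeta(z)=(z-i)/(z+i)$ and $\dT_0=\dT\setminus\{1\}$. To $f\in C_0^\infty(\dR)$ there corresponds $g\in C_0^\infty(\dT_0)$ with $f=g\circ\zeta$, so that $f(A)=g(U_A)$. The following condition will turn out to be equivalent to \eqref{loc}:
\begin{equation}\label{locV}
 V\text{ is compact, and }VE_A(\Delta)\in\sS_1(\sH)\text{ for all bounded intervals }\Delta.
\end{equation}

We need two elementary estimates for unitary operators $U_1,U_2$. For $g\in C^\infty(\dT)$ put $c_g=\sum_n|n\wh g(n)|$. If $E$ is a spectral projection of $U_2$, then telescoping $U_1^n-U_2^n$ gives
\begin{equation}\label{lip1}
 \|(g(U_1)-g(U_2))E\|_1\leq c_g\|(U_1-U_2)E\|_1.
\end{equation}
If $\supp g$ lies in an arc $\delta$ and $E_l=E_{U_l}(\delta)$, then $Z=g(U_1)-g(U_2)$ satisfies $Z=ZE_2+E_1Z(I-E_2)$. Applying \eqref{lip1} to $ZE_2$ and to $Z^*E_1$, we get
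\begin{equation}\label{lip2}
 \|g(U_1)-g(U_2)\|_1\leq c_g\bigl(\|(U_1-U_2)E_1\|_1+\|(U_1-U_2)E_2\|_1\bigr).
\end{equation}

With $H$ as in \eqref{H}, let $\cX$ be the set of all operators $X=\sum_jt_jh_j(\,\cdot\,,e_j)e_j$ with $0\leq t_j\leq1$, and put $U_X=U_Ae^{iX}$. Thus $U_H=U_B$. Let $P_n$ be the orthogonal projection onto $\spn\{e_j\,|\,j\leq n\}$.

\begin{lemma}\label{uniform}
Assume \eqref{locV}. Then for every closed arc $\delta\subset\dT_0$,
\begin{equation}\label{unif}
 \sup_{X\in\cX}\|HE_{U_X}(\delta)\|_1<\infty,\qquad \lim_{n\to\infty}\,\sup_{X\in\cX}\|(I-P_n)HE_{U_X}(\delta)\|_1=0.
\end{equation}
Moreover, for $g\in C_0^\infty(\dT_0)$ and $X\in\cX$ one has $g(U_X)-g(U_A)\in\sS_1(\sH)$ and $\|g(U_X)-g(U_{P_nX})\|_1\to0$.
\end{lemma}

\begin{proof}
Choose $g_0\in C_0^\infty(\dT_0)$ with $0\leq g_0\leq1$ and $g_0=1$ on $\delta$, and put $c=c_{g_0}$. The operator $H$ is the product of a bounded function of $W$ and $W-I$. Hence $Hg_0(U_A)\in\sS_1$ by \eqref{W} and \eqref{locV}. With $E=E_{U_X}(\delta)$ we have
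\begin{equation}\label{EZ}
 E=g_0(U_A)E+Z,\qquad Z=(g_0(U_X)-g_0(U_A))E.
\end{equation}
Here $\|Z\|\leq1$, and \eqref{lip1} gives
\begin{equation*}
 \|Z\|_1\leq c\|(e^{iX}-I)E\|_1\leq c\|XE\|_1\leq c\|HE\|_1.
\end{equation*}
Fix $n_0$ with $c\|(I-P_{n_0})H\|\leq1/2$. If $X$ has finite rank, then $Z$, and hence $HE$, is of trace class. Writing $HZ=P_{n_0}HZ+(I-P_{n_0})HZ$, we find
\begin{equation*}
 \|HE\|_1\leq\|Hg_0(U_A)\|_1+\|P_{n_0}H\|_1+\tfrac12\|HE\|_1 .
\end{equation*}
This proves the first assertion in \eqref{unif} for all arcs when the supremum is restricted to $X$ of finite rank. For general $X$ one has $P_nX\to X$ in norm, and so
\begin{equation*}
 \|HE\|_1\leq\|Hg_0(U_X)\|_1\leq\liminf_n\|Hg_0(U_{P_nX})\|_1.
\end{equation*}
The right-hand side is bounded by the constant just found for an arc containing $\supp g_0$. The second assertion in \eqref{unif} follows from \eqref{EZ}, since
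\begin{equation*}
 \|(I-P_n)HE\|_1\leq\|(I-P_n)Hg_0(U_A)\|_1+c\,\|(I-P_n)H\|\,\|HE\|_1.
\end{equation*}
Finally, the operators in $\cX$ commute, so $\|(U_X-U_{X'})E\|_1\leq\|(X-X')E\|_1$ for every projection $E$. The remaining assertions follow from \eqref{lip2} and \eqref{unif}.
\end{proof}

\begin{proposition}\label{crit}
Conditions \eqref{loc} and \eqref{locV} are equivalent. They are satisfied if \eqref{pow} holds for some $m\in\dN$.
\end{proposition}

\begin{proof}
Lemma~\ref{uniform} with $X=H$ shows that \eqref{locV} implies \eqref{loc}.

The continuous functions $f$ vanishing at infinity for which $f(B)-f(A)$ is compact form a uniformly closed $*$-algebra. Under either \eqref{loc} or \eqref{pow} this algebra separates points and vanishes nowhere. By the Stone--Weierstrass theorem, $V$ is then compact.

Assume \eqref{loc}, let $f\in C_0^\infty(\dR)$, and put $f_1(\lambda)=f(\lambda)/(\lambda+i)$. Then
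\begin{equation*}
 Vf(A)=R_B(-i)\bigl(f(A)-f(B)\bigr)+f_1(B)-f_1(A)\in\sS_1,
\end{equation*}
which gives \eqref{locV}.

Assume \eqref{pow} and put $E=E_A(\Delta)$. For $y>0$ let $b=-iyR_B(iy)$ and $a=-iyR_A(iy)|_{\ran E}$. The operator $b$ is normal, with spectrum on the circle $|w-\frac12|=\frac12$, and $\|a-I\|\to0$ as $y\to\infty$. Consider the commuting maps $\mathsf L:Y\mapsto bY$ and $\mathsf R:Y\mapsto Ya$. For large $y$ and all $m$-th roots of unity $\omega\neq1$, the map $\mathsf L-\omega\mathsf R=(\mathsf L-\omega)-\omega(\mathsf R-1)$ is invertible, by a Neumann series, both on $\cL(\ran E,\sH)$ and on $\sS_1(\ran E,\sH)$. If $\iota:\ran E\to\sH$ is the inclusion, then
\begin{equation*}
 \prod_{\omega\neq1}(\mathsf L-\omega\mathsf R)\,(b\iota-\iota a)=b^m\iota-\iota a^m\in\sS_1 .
\end{equation*}
Hence $(R_B(iy)-R_A(iy))E\in\sS_1$. Now \eqref{locV} follows from the identity
\[
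 V=(B-z)R_B(-i)\bigl(R_B(z)-R_A(z)\bigr)(A-z)R_A(-i),\quad z=iy.\qedhere
\]
\end{proof}

Now fix a quasi boundary triple for $\{A,B\}$. For $L\subseteq J$ put $H_L=\sum_{j\in L}h_j(\,\cdot\,,e_j)e_j$. For finite $\sigma\subseteq J$ put
\begin{equation*}
 \cF_\sigma=\spn\{\varphi_j\,|\,j\in\sigma\},\qquad \xi_\sigma=\xi_{M,\cF_\sigma},\qquad \eta_\sigma=\xi_\sigma-\#(\sigma\cap J_-).
\end{equation*}
By Lemma~\ref{matrix}$(iii)$, $\xi_\sigma$ increases with $\sigma$. For arbitrary $L\subseteq J$ we may therefore define $\xi_L=\lim_n\xi_{L\cap[1,n]}$. The next lemma is a unitary form of the spectral averaging formula in \cite{BS75}.

\begin{lemma}\label{average}
Let $V$ be compact, let $\sigma\subseteq J$ be finite, and put $X=H_\sigma$. Then
\begin{equation}\label{av}
 \int_0^1\tr\bigl(Xg(U_{tX})\bigr)\,dt=2\pi\int_\dR(g\circ\zeta)\,\eta_\sigma\,d\mu,\quad g\in C(\dT).
\end{equation}
\end{lemma}

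\begin{proof}
Fix $z\in\dC_+$ and write $\zeta=\zeta(z)$. Let $\cE=\spn\{e_j\,|\,j\in\sigma\}$, and let $G$ be the compression of $(U_A+\zeta)(U_A-\zeta)^{-1}=-i(I+zA)R_A(z)$ to $\cE$. For $0<t\leq1$ consider in $\cE$ the operator
\begin{equation*}
 D_t=\cot(tX/2)+iG .
\end{equation*}
Then $\Im D_t>0$. By \eqref{mform} and Lemma~\ref{pencil}, the matrix of $D_1$ in the basis $(e_j)_{j\in\sigma}$ is the Gram matrix of $M(z)$ in the basis $(\varphi_j)_{j\in\sigma}$. We compute
\begin{align*}
 \det\bigl((U_A-\zeta)^{-1}(U_{tX}-\zeta)\bigr)
 &=\det\nolimits_\cE\bigl(I+\tfrac12(I+G)(e^{itX}-I)\bigr)\\
 &=\det\nolimits_\cE(D_t)\,\det\nolimits_\cE\bigl(\sin(tX/2)\bigr)\,e^{it\tr X/2}.
\end{align*}
The logarithmic derivative of the left-hand side with respect to $t$ is
\begin{equation*}
 i\tr\bigl((U_{tX}-\zeta)^{-1}U_{tX}X\bigr)=\tfrac i2\tr X+\tfrac i2\tr\bigl(X(U_{tX}+\zeta)(U_{tX}-\zeta)^{-1}\bigr).
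\end{equation*}
Let $p_\zeta(u)=\Re\frac{u+\zeta}{u-\zeta}$ be the Poisson kernel of the disk. Taking imaginary parts, we get
\begin{equation*}
 \frac{d}{dt}\tr\Im\log D_t=\tfrac12\tr\bigl(Xp_\zeta(U_{tX})\bigr).
\end{equation*}
As $t\downarrow0$ one has $tD_t\to2(X|_\cE)^{-1}$, and hence $\tr\Im\log D_t\to\pi\,\#(\sigma\cap J_-)$. By Lemma~\ref{matrix}$(i)$, the function $\pi^{-1}\tr\Im\log D_1$ of $z$ is the Poisson integral of $\xi_\sigma$. Integration over $t$ therefore gives \eqref{av} for $g=p_\zeta$. The Poisson kernels span a dense subspace of $C(\dT)$, which completes the proof.
\end{proof}

\begin{proposition}\label{limit}
Assume \eqref{loc}. Then the following holds.
\begin{itemize}
\item[$(i)$] For every bounded interval $\Delta$, the norms $\|\eta_\sigma\|_{L^1(\Delta)}$ are bounded uniformly over all finite $\sigma\subseteq J$.
\item[$(ii)$] If $L\subseteq J$ and $L\cap J_-$ is finite, then $\xi_L\in L^1_{\rm loc}(\dR)$ and
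\begin{equation}\label{tfL}
 \tr\bigl(g(U_Ae^{iH_L})-g(U_A)\bigr)=\int_\dR f'\,\xi_L\,d\lambda,\quad f=g\circ\zeta\in C_0^\infty(\dR).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
If $g$ is supported in a closed arc $\delta\subset\dT_0$, then the left-hand side of \eqref{av} is bounded by $\|g\|_\infty\sup_{X\in\cX}\|HE_{U_X}(\delta)\|_1$. Thus $(i)$ follows from \eqref{unif}.

Let $\sigma$ be finite, let $X=H_\sigma$, and let $\dot g$ be the derivative of $g$ with respect to the angle. Then
\begin{equation*}
 \frac d{dt}\tr\bigl(g(U_{tX})-g(U_A)\bigr)=\tr\bigl(X\dot g(U_{tX})\bigr).
\end{equation*}
This is clear for $g(u)=u^n$, $n\in\mathbb Z$, and it extends to smooth $g$ by Fourier expansion. We have $2\pi(\dot g\circ\zeta)\,d\mu=f'\,d\lambda$ and $\int f'\,d\lambda=0$. So \eqref{av} gives \eqref{tfL} for finite $L$.

In general take $\sigma=L\cap[1,n]$, so that $H_\sigma=P_nH_L$. By $(i)$ and monotone convergence, $\xi_\sigma\to\xi_L$ in $L^1_{\rm loc}(\dR)$. The traces converge by Lemma~\ref{uniform}.
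\end{proof}

\section{The spectral shift function in terms of an arbitrary Weyl function}\label{secmain}

We can now prove the main result. Recall that under \eqref{loc} the operator $V$ is compact, so that the functions $M_\pm$ in \eqref{mpm} are defined.

\begin{theorem}\label{main}
Let $A$ and $B$ be self-adjoint operators satisfying \eqref{loc}, and let $M$ be the Weyl function of any quasi boundary triple for $\{A,B\}$. Then the following assertions $(i)$--$(iii)$ hold.
\begin{itemize}
\item[$(i)$] The functions $\xi_{M_+}$ and $\xi_{M_-}$ are locally integrable, and
\begin{equation*}
 \xi(\lambda)=\pi^{-1}\tr_{\cG_+}\bigl(\Im\log M_+(\lambda+i0)\bigr)-\pi^{-1}\tr_{\cG_-}\bigl(\Im\log M_-(\lambda+i0)\bigr)
\end{equation*}
is a spectral shift function for $\{A,B\}$. Here $\Im\log M_\pm(\lambda+i0)$ denotes the weak limit of $\Im\log M_\pm(\lambda+i\varepsilon)$.
\item[$(ii)$] Let $\wh\Theta$ be any self-adjoint extension of $\Re M(i)$ in $\cG$, let $\wh M$ be given by \eqref{mhat}, and put $\kappa=\dim\ran E_{\wh\Theta}((-\infty,0))$. Then
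\begin{equation*}
 \xi_{\wh M}(\lambda)=\xi(\lambda)+\kappa\quad\text{for a.e. }\lambda\in\dR.
\end{equation*}
In particular, $\xi_{\wh M}$ is a spectral shift function if $\kappa<\infty$, and $\xi_{\wh M}=\infty$ a.e.\ if $\kappa=\infty$.
\item[$(iii)$] For every spectral shift function $\xi$, formula \eqref{tf} holds for all $f\in C^\infty(\dR)$ which vanish at infinity and satisfy $f(B)-f(A)\in\sS_1(\sH)$ and $f'\xi\in L^1(\dR)$. If \eqref{pow} holds for an odd $m$, then $\int_\dR|\xi(\lambda)|(1+|\lambda|)^{-m-1}d\lambda<\infty$ and
\begin{equation*}
 \tr\bigl((B-z)^{-m}-(A-z)^{-m}\bigr)=-m\int_\dR\frac{\xi(\lambda)\,d\lambda}{(\lambda-z)^{m+1}},\quad z\in\dC\setminus\dR.
\end{equation*}
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1.} We prove $(i)$. For finite $\sigma\subseteq J_+$, the sections of $M_+$ and $M$ on $\cF_\sigma$ coincide. The union of these spaces is $\cD_+$, which is a form core of the Friedrichs extension. Hence $\xi_{M_+}=\xi_{J_+}$ by Theorem~\ref{sections}$(ii)$. Put $U=U_Ae^{iH_{J_+}}$. By Proposition~\ref{limit}, $\xi_{M_+}\in L^1_{\rm loc}(\dR)$ and
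\begin{equation*}
 \tr\bigl(g(U)-g(U_A)\bigr)=\int_\dR f'\,\xi_{M_+}\,d\lambda,\quad f=g\circ\zeta\in C_0^\infty(\dR).
\end{equation*}
Condition \eqref{loc} is symmetric in $A$ and $B$, so the same argument applies to the transposed triple and the index set $J_-$. For $j\in J_-$ the phases of $W^*$ are $-h_j>0$, and $U_Be^{-iH_{J_-}}=U$. Therefore $\xi_{M_-}\in L^1_{\rm loc}(\dR)$ and
\begin{equation*}
 \tr\bigl(g(U)-g(U_B)\bigr)=\int_\dR f'\,\xi_{M_-}\,d\lambda.
\end{equation*}
Subtracting the two identities gives \eqref{tf}.

\smallskip\noindent
{\it Step 2.} We prove $(ii)$ when $J_-$ is infinite. Since $(\Theta\varphi_k,\varphi_j)=\theta_j\delta_{jk}$, we then have $\kappa=\infty$. For finite $\sigma\subset J_-$, Theorem~\ref{sections}$(i)$ gives $\xi_{\wh M}\geq\#\sigma+\eta_\sigma$. Let $\Delta$ be a bounded interval and let $r<\#\sigma$. By Proposition~\ref{limit}$(i)$, the set $\{\lambda\in\Delta\,|\,\xi_{\wh M}(\lambda)\leq r\}$ has measure at most $C_\Delta/(\#\sigma-r)$. Letting $\#\sigma\to\infty$, we obtain $\xi_{\wh M}=\infty$ a.e.

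\smallskip\noindent
{\it Step 3.} In this step and the next, $J_-$ is finite. Put $\sigma_n=J\cap[1,n]$, with $n$ so large that $J_-\subseteq\sigma_n$. We first show that
\begin{equation}\label{xiJ}
 \xi_J=\xi+\#J_-.
\end{equation}
By Proposition~\ref{limit} with $L=J$, the function $\xi_J$ is a spectral shift function. Hence $\xi_J-\xi$ is constant, and it suffices to compute its mean with respect to $\mu$. By Lemma~\ref{matrix}, the difference $\xi_{\sigma_n}-\xi_{\sigma_n\cap J_+}$ takes values in $[0,\#J_-]$ and has mean $\pi^{-1}\sum_{j\in J_-}\arccot\theta_j$. By dominated convergence, $\xi_J-\xi_{M_+}$ has the same mean. The mean of $\xi_{M_-}$ is $\pi^{-1}\sum_{j\in J_-}\arccot(-\theta_j)$. The sum of the two means is $\#J_-$, which proves \eqref{xiJ}.

\smallskip\noindent
{\it Step 4.} The span of the $\varphi_j$ need not be a core of $\wh\Theta$, and we now account for the remaining directions. On $\dom\wh\Theta$ consider the forms $\mathfrak a[\psi]=(\wh\Theta\psi,\psi)$ and $\mathfrak b[\psi]=\|K\psi\|^2$. By \eqref{inj}, $\mathfrak b$ is positive definite. For a finite-dimensional $\cF\subset\dom\wh\Theta$ let $\kappa(\cF)$ be the number of negative squares of $\mathfrak a$ on $\cF$, and put $\cF^{(n)}=\cF+\cF_{\sigma_n}$. We claim that
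\begin{equation}\label{claim}
 \lim_{n\to\infty}\xi_{\wh M,\cF^{(n)}}=\xi+\lim_{n\to\infty}\kappa(\cF^{(n)}).
\end{equation}

For $\psi\in\cF$ put $c_j=(K\psi,e_j)$ and $\psi^{(n)}=\psi-\sum_{j\in\sigma_n}c_j\varphi_j$. Lemma~\ref{pencil} gives $\mathfrak b[\psi]=\sum_{j\in J}|c_j|^2$ and $(\wh\Theta\psi,\varphi_j)=(\psi,\Theta\varphi_j)=\theta_jc_j$. Hence $\cR_n=\{\psi^{(n)}\,|\,\psi\in\cF\}$ is a complement of $\cF_{\sigma_n}$ in $\cF^{(n)}$, orthogonal to $\cF_{\sigma_n}$ with respect to both forms. Moreover, for $s\in\dR$,
\begin{equation}\label{forms}
 (\mathfrak a-s\mathfrak b)[\psi^{(n)}]=(\mathfrak a-s\mathfrak b)[\psi]-\sum_{j\in\sigma_n}(\theta_j-s)|c_j|^2 .
\end{equation}
Since $J_-$ is finite, only finitely many $\theta_j$ are smaller than $s$. So \eqref{forms} is nonincreasing in $n$ from an index on which does not depend on $\psi$. Its limit is
\begin{equation*}
 \mathfrak q[\psi]=\mathfrak a[\psi]-\sum_{j\in J}\theta_j|c_j|^2\in[-\infty,\infty),
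\end{equation*}
and this does not depend on $s$.

Let $\nu$ be the largest dimension of a subspace of $\cF$ on whose nonzero elements $\mathfrak q<0$. By monotonicity, and compactness of the unit sphere of such a subspace, the form \eqref{forms} on $\cF$ has exactly $\nu$ negative squares for all large $n$. Let $\vartheta_l^{(n)}$ be the eigenvalues of $\mathfrak a$ relative to $\mathfrak b$ on $\cR_n$; there are at most $\dim\cF$ of them. We have shown that, for each fixed $s\in\dR$ and all large $n$, exactly $\nu$ of them are smaller than $s$. Thus $\nu$ of them tend to $-\infty$, and the others, if any, tend to $+\infty$. In particular, $\kappa(\cF^{(n)})=\#J_-+\nu$ for large $n$.

Adjoin the corresponding eigenvectors to $\cF_{\sigma_n}$ one at a time. By Lemma~\ref{matrix}, each step adds to $\xi_{\wh M,\,\cdot}$ a function with values in $[0,1]$ and with mean $\pi^{-1}\arccot\vartheta_l^{(n)}$. This mean tends to $1$ for $\nu$ of the steps and to $0$ for the others. Consequently
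\begin{equation*}
 \xi_{\wh M,\cF^{(n)}}-\xi_{\sigma_n}\to\nu\quad\text{in }L^1(\dR,d\mu).
\end{equation*}
Both sequences on the left are nondecreasing, so $\lim_n\xi_{\wh M,\cF^{(n)}}=\xi_J+\nu$. Together with \eqref{xiJ} this proves \eqref{claim}.

By Theorem~\ref{sections}$(i)$, the left-hand side of \eqref{claim} lies between $\xi_{\wh M,\cF}$ and $\xi_{\wh M}$. The right-hand side lies between $\xi+\kappa(\cF)$ and $\xi+\kappa$. Let $\cF$ run through an increasing sequence whose union is a core of $\wh\Theta$. Then $\kappa(\cF)\to\kappa$, and $\xi_{\wh M,\cF}\to\xi_{\wh M}$ by Theorem~\ref{sections}$(ii)$. This proves $(ii)$.

\smallskip\noindent
{\it Step 5.} We prove $(iii)$. Passing to real and imaginary parts, we may assume that $f$ is real. Suppose that $f$ vanishes at infinity and that $f(B)-f(A)\in\sS_1$. By Krein's theorem \cite[Chapter~8]{Y92} for the bounded pair $\{f(A),f(B)\}$, there is a compactly supported $\xi_f\in L^1(\dR)$ such that
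\begin{equation*}
 \tr\bigl(\phi(f(B))-\phi(f(A))\bigr)=\int_\dR\phi'\,\xi_f\,dt,\quad\phi\in C^\infty(\dR).
\end{equation*}
For $\chi\in C_0^\infty(\dR\setminus\{0\})$ take $\phi(t)=\int_0^t\chi$. Then $\phi\circ f\in C_0^\infty(\dR)$, and \eqref{tf} gives $\int\chi\,\xi_f\,dt=\int(\chi\circ f)f'\xi\,d\lambda$. Thus, on $\dR\setminus\{0\}$, the measure $\xi_f\,dt$ is the image of $f'\xi\,d\lambda$ under $f$. It follows that
\begin{equation*}
 \tr\bigl(f(B)-f(A)\bigr)=\int_\dR\xi_f\,dt=\lim_{\delta\downarrow0}\int_{\{|f|>\delta\}}f'\xi\,d\lambda .
\end{equation*}
Since $f'=0$ a.e.\ on $\{f=0\}$, this is \eqref{tf} whenever $f'\xi\in L^1(\dR)$.

Now let \eqref{pow} hold with $m$ odd, and take $f(\lambda)=\Re(\lambda-i)^{-m}$. For large $R$ this function is injective and nonzero on $\{|\lambda|\geq R\}$, and $f'(\lambda)\sim-m\lambda^{-m-1}$ at infinity. The measure $\xi_f\,dt$ is finite, and so is the image of the restriction of $f'\xi\,d\lambda$ to $(-R,R)$. Hence the image of the restriction to $\{|\lambda|\geq R\}$ is finite as well. By injectivity, $\int_{|\lambda|\geq R}|f'\xi|\,d\lambda<\infty$. This is the weighted estimate, and the last formula in $(iii)$ is \eqref{tf} for $(\lambda-z)^{-m}$.
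\end{proof}

In the presence of a gap and a sign condition, the formula without compressions is valid and has the expected normalization.

\begin{corollary}\label{gap}
Assume \eqref{loc}, and suppose that $M(\lambda_0)\geq0$ for some real $\lambda_0\in\rho(A)\cap\rho(B)$. Then $\Re M(i)$ is bounded from below. If $\wh\Theta$ is its Friedrichs extension, then $\xi_{\wh M}$ is the spectral shift function for $\{A,B\}$ which vanishes near $\lambda_0$.
\end{corollary}

\begin{proof}
The first assertion holds because $\Theta-M(\lambda_0)$ is bounded. Put $V_0=R_A(\lambda_0)-R_B(\lambda_0)$. For $\varphi\in\ran\Gamma_0$ let $h=\gamma(\lambda_0)\varphi$ and $\psi=M(\lambda_0)^{-1}\gamma(\lambda_0)^*h$. By \eqref{krein}, $(M(\lambda_0)\psi,\psi)=(V_0h,h)$. The Cauchy--Schwarz inequality gives
\begin{equation*}
 \|h\|^4=|(M(\lambda_0)\psi,\varphi)|^2\leq\|V_0\|\,\|h\|^2\,(M(\lambda_0)\varphi,\varphi).
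\end{equation*}
Hence $\|\gamma(\lambda_0)\varphi\|^2\leq\|V_0\|(M(\lambda_0)\varphi,\varphi)$. By \eqref{gm}, there is therefore an open interval $\Delta\ni\lambda_0$ such that
\begin{equation*}
 (M(\lambda)\varphi,\varphi)\geq\tfrac12(M(\lambda_0)\varphi,\varphi)>0,\quad\lambda\in\Delta,\ 0\neq\varphi\in\ran\Gamma_0 .
\end{equation*}
Thus $\xi_{M,\cF}=0$ on $\Delta$ for all finite-dimensional $\cF\subset\ran\Gamma_0$. Since $\ran\Gamma_0$ is a form core of $\wh\Theta$, Theorem~\ref{sections}$(ii)$ gives $\xi_{\wh M}=0$ on $\Delta$. Now apply Theorem~\ref{main}$(ii)$.
\end{proof}

Under assumptions (a)--(d) of the introduction, \eqref{pow} holds, $\wh M=\ol M$, and $M(\lambda_0)\geq0$; see Steps 1 and 2 of the proof of \cite[Theorem~4.1]{BGN}. So the representation in that theorem is a special case of Corollary~\ref{gap}.

\begin{remark}
$(i)$ The functions $\xi_{M_\pm}$ do not depend on the triple. Indeed, they are limits of the arguments of finite determinants, divided by $\pi$, and the matrices in the proof of Lemma~\ref{average} depend only on $A$ and $B$.

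$(ii)$ By Lemma~\ref{matrix}$(ii)$, $2\pi\int(\xi_{M_+}+\xi_{M_-})\,d\mu=\|H\|_1$. Moreover, $\pi^{-1}\tr\Im\log M_\pm$ is the Poisson integral of $\xi_{M_\pm}$. Hence, if \eqref{pow} fails for $m=1$, one of these two traces is infinite throughout $\dC_+$. In that case the limit in \eqref{xiN} must be taken before the sum.

$(iii)$ Theorem~\ref{main}$(i)$ is local. Suppose that $V$ is compact and that $f(B)-f(A)\in\sS_1$ only for $f\in C_0^\infty(\Delta)$, where $\Delta$ is an open interval. The same proof, with arcs in $\zeta(\Delta)$, shows that $\xi_{M_\pm}\in L^1_{\rm loc}(\Delta)$ and that \eqref{tf} holds for these $f$.
\end{remark}

\section{Elliptic differential operators on Lipschitz domains}\label{secell}

In this section we compare Robin and Dirichlet realizations of an elliptic expression under the following assumptions.

\begin{hypothesis}\label{hyp}
Let $\Omega\subset\dR^n$, $n\geq2$, be a bounded or unbounded Lipschitz domain with nonempty compact boundary. Let
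\[
 \cA=-\sum_{j,k=1}^n\partial_ja_{jk}\partial_k+a,
\]
where $a_{jk}=a_{kj}$ and $a$ are real functions in $L^\infty(\Omega)$, and the matrix $(a_{jk})$ is uniformly positive definite.
\end{hypothesis}

The trace operator $\gamma_D$ maps $H^1(\Omega)$ boundedly onto $H^{1/2}(\partial\Omega)$ and has kernel $H^1_0(\Omega)$, see \cite{McL00}. For real $\beta\in L^\infty(\partial\Omega)$ the form
\begin{equation*}
 \mathfrak a_\beta[u,v]=\sum_{j,k=1}^n(a_{jk}\partial_ku,\partial_jv)+(au,v)-(\beta\gamma_Du,\gamma_Dv)_{L^2(\partial\Omega)}
\end{equation*}
on $H^1(\Omega)$ is closed and semibounded, and its form norm is equivalent to the $H^1$-norm. Let $A_\beta$ be the associated operator in $L^2(\Omega)$, and let $A_D$ be the operator associated with the restriction of the form to $H^1_0(\Omega)$. For $z\in\rho(A_\beta)$ and $\psi\in L^2(\partial\Omega)$ there is a unique $u\in H^1(\Omega)$ with
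\begin{equation*}
 \mathfrak a_\beta[u,v]-z(u,v)=(\psi,\gamma_Dv)_{L^2(\partial\Omega)},\quad v\in H^1(\Omega).
\end{equation*}
The \emph{Robin-to-Dirichlet map} is defined by $\cN_\beta(z)\psi=\gamma_Du$. For $\beta=0$ it is the Neumann-to-Dirichlet map. It is compact in $L^2(\partial\Omega)$, and so it has no bounded inverse.

\begin{theorem}\label{ell}
Assume Hypothesis~\ref{hyp}, and let $\beta,\beta_0,\beta_1\in L^\infty(\partial\Omega)$ be real. Then the following assertions $(i)$ and $(ii)$ hold.
\begin{itemize}
\item[$(i)$] The pair $\{A_\beta,A_D\}$ satisfies \eqref{loc}. For every orthonormal basis $(\psi_l)$ of $L^2(\partial\Omega)$,
\begin{equation*}
 \xi_{\cN_\beta}(\lambda)=\sum_l\lim_{\varepsilon\downarrow0}\pi^{-1}\bigl(\Im\log\cN_\beta(\lambda+i\varepsilon)\,\psi_l,\psi_l\bigr)_{L^2(\partial\Omega)}
\end{equation*}
is the spectral shift function for this pair which vanishes below $\min\sigma(A_\beta)$.
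\item[$(ii)$] The function $\xi_{\cN_{\beta_0}}-\xi_{\cN_{\beta_1}}$ is a spectral shift function for $\{A_{\beta_0},A_{\beta_1}\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion $(ii)$ follows from $(i)$ by subtraction. We prove $(i)$ in three steps.

\smallskip\noindent
{\it Step 1.} We construct a triple. Let $T$ be the operator $\cA$ on $\{u\in H^1(\Omega)\,|\,\cA u\in L^2(\Omega)\}$, and let $\cG=H^{1/2}(\partial\Omega)$. Put $\Gamma_1u=\gamma_Du$, and define $\Gamma_0u\in\cG$ by
\begin{equation*}
 (\Gamma_0u,\gamma_Dv)_\cG=\mathfrak a_\beta[u,v]-(\cA u,v),\quad v\in H^1(\Omega).
\end{equation*}
This is possible because the right-hand side vanishes for $v\in H_0^1(\Omega)$. Conditions $(i)$ and $(iii)$ of Definition~\ref{qbt} for the pair $\{A_\beta,A_D\}$ are immediate. The map $\Gamma_0$ is onto by the Lax--Milgram lemma. The space $\gamma_D\dom A_\beta$ is dense in $\cG$, since $\dom A_\beta$ is a form core. These two facts give condition $(ii)$.

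The Weyl function $M$ has values in $\cL(\cG)$. For $\lambda_0<\min\sigma(A_\beta)$ and $u=\gamma(\lambda_0)\varphi$ one has
\[
 (M(\lambda_0)\varphi,\varphi)_\cG=\mathfrak a_\beta[u,u]-\lambda_0\|u\|^2\geq0 .
\]
If $\iota:\cG\to L^2(\partial\Omega)$ is the embedding, then $\cN_\beta=\iota M\iota^*$. The operator $\iota^*$ is injective and has dense range. Hence $\xi_{\cN_\beta}=\xi_M$ by Corollary~\ref{sylv}. In view of Corollary~\ref{gap} and Proposition~\ref{crit}, it remains to verify \eqref{locV}.

\smallskip\noindent
{\it Step 2.} We show that $V$ is compact. Let $\chi,\chi_1\in C_0^\infty(\dR^n)$ be real, with $\chi_1=1$ on $\supp\chi$. For $u\in\dom A_\beta$ one has
\begin{equation*}
 \mathfrak a_\beta[\chi u,\chi u]=\Re(A_\beta u,\chi^2u)+\sum_{j,k=1}^n\int_\Omega a_{jk}(\partial_j\chi)(\partial_k\chi)|u|^2\,dx .
\end{equation*}
This gives the Caccioppoli inequality
\begin{equation}\label{cacc}
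 \|\chi u\|_{H^1(\Omega)}^2\leq C\bigl(\|\chi_1A_\beta u\|\,\|\chi_1u\|+\|\chi_1u\|^2\bigr).
\end{equation}
By Rellich's theorem and \eqref{cacc}, the operator $\chi R_{A_\beta}(-i):L^2(\Omega)\to H^1(\Omega)$ maps weakly null sequences to null sequences, so it is compact. If $\chi=1$ near $\partial\Omega$, then \eqref{gstar} and \eqref{krein} give
\begin{equation}\label{Vell}
 V=-\wt\gamma(-i)\,\gamma_D\,\chi R_{A_\beta}(-i),
\end{equation}
and $\wt\gamma(-i):\cG\to L^2(\Omega)$ is bounded. Hence $V$ is compact.

\smallskip\noindent
{\it Step 3.} Let $\Delta$ be a bounded interval and let $E=E_{A_\beta}(\Delta)$. Denote the operator $\chi E$ by $Z_\chi$ when it is regarded as a map into $H^1(\Omega)$, and by $Y_\chi$ when it is regarded as a map into $L^2(\Omega)$. By \eqref{cacc},
\begin{equation*}
 \|Z_\chi h\|^2\leq C'\bigl(\|Y_{\chi_1}A_\beta Eh\|^2+\|Y_{\chi_1}h\|^2\bigr),\quad h\in L^2(\Omega).
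\end{equation*}
Since $A_\beta E$ is bounded, $Y_{\chi_1}\in\sS_p$ implies $Z_\chi\in\sS_p$.

The functions in $H^1(\Omega)$ supported in a fixed ball embed into $L^2(\Omega)$ by an operator in $\sS_{n+1}$. To see this, extend them across the Lipschitz boundary, cut off, and factor through the corresponding embedding on a torus. Thus $Y_\chi\in\sS_{n+1}$ for all $\chi$. Moreover, $Z_\chi\in\sS_{(n+1)/r}$ implies $Y_\chi\in\sS_{(n+1)/(r+1)}$, by H\"older's inequality for Schatten classes. By induction on $r$, we obtain $Z_\chi\in\sS_1$ for all $\chi$. Now \eqref{Vell} gives $VE=-\wt\gamma(-i)\gamma_DZ_\chi R_{A_\beta}(-i)\in\sS_1$, which completes the proof.
\end{proof}

\begin{remark}
For bounded $\Omega$ the spectra are discrete, and $\xi_{\cN_\beta}(\lambda)$ is a.e.\ the number of negative eigenvalues of $\cN_\beta(\lambda)$. Theorem~\ref{ell} then reduces to Friedlander's formula \cite{F91} for the difference of the Neumann and Dirichlet counting functions, and to its Robin analog. For exterior domains the theorem extends that formula to the continuous spectrum.
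\end{remark}

\begin{thebibliography}{99}

\bibitem{APZ26} A.~Aleksandrov, V.~Peller, and I.~Zhukov, \emph{Fractional relative perturbations and the maximal class of functions for the Lifshits--Krein trace formula}, arXiv:2612.12183.

\bibitem{BGN} J.~Behrndt, F.~Gesztesy, and S.~Nakamura, \emph{Spectral shift functions and Dirichlet-to-Neumann maps}, Math. Ann. \textbf{371} (2018), 1255--1300. Numbering refers to arXiv:1609.08292.

\bibitem{BGN2} J.~Behrndt, F.~Gesztesy, and S.~Nakamura, \emph{A spectral shift function for Schr\"odinger operators with singular interactions}, arXiv:1710.03367.

\bibitem{BL07} J.~Behrndt and M.~Langer, \emph{Boundary value problems for elliptic partial differential operators on bounded domains}, J. Funct. Anal. \textbf{243} (2007), 536--565.

\bibitem{BLL13} J.~Behrndt, M.~Langer, and V.~Lotoreichik, \emph{Spectral estimates for resolvent differences of self-adjoint elliptic operators}, Integral Equations Operator Theory \textbf{77} (2013), 1--37.

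\bibitem{BMN08} J.~Behrndt, M.~M.~Malamud, and H.~Neidhardt, \emph{Scattering matrices and Weyl functions}, Proc. London Math. Soc. \textbf{97} (2008), 568--598.

\bibitem{BS75} M.~Sh.~Birman and M.~Z.~Solomyak, \emph{Remarks on the spectral shift function}, J. Soviet Math. \textbf{3} (1975), 408--419.

\bibitem{C76} R.~W.~Carey, \emph{A unitary invariant for pairs of self-adjoint operators}, J. Reine Angew. Math. \textbf{283} (1976), 294--312.

\bibitem{C02} G.~Carron, \emph{D\'eterminant relatif et la fonction Xi}, Amer. J. Math. \textbf{124} (2002), 307--352.

\bibitem{F91} L.~Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch. Rational Mech. Anal. \textbf{116} (1991), 153--160.

\bibitem{GM00} F.~Gesztesy and K.~A.~Makarov, \emph{The $\Xi$ operator and its relation to Krein's spectral shift function}, J. Anal. Math. \textbf{81} (2000), 139--183.

\bibitem{GMN99} F.~Gesztesy, K.~A.~Makarov, and S.~N.~Naboko, \emph{The spectral shift operator}, Oper. Theory Adv. Appl. \textbf{108} (1999), 59--90.

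\bibitem{K77} L.~S.~Koplienko, \emph{Local conditions for the existence of the spectral shift function}, Zap. Nauchn. Sem. LOMI \textbf{73} (1977), 102--117.

\bibitem{K53} M.~G.~Krein, \emph{On the trace formula in perturbation theory}, Mat. Sbornik \textbf{33} (1953), 597--626.

\bibitem{LSY01} H.~Langer, H.~S.~V.~de~Snoo, and V.~A.~Yavrian, \emph{A relation for the spectral shift function of two self-adjoint extensions}, Oper. Theory Adv. Appl. \textbf{127} (2001), 437--445.

\bibitem{L52} I.~M.~Lifshits, \emph{On a problem of the theory of perturbations connected with quantum statistics}, Uspekhi Mat. Nauk \textbf{7} (1952), 171--180.

\bibitem{MN12} M.~M.~Malamud and H.~Neidhardt, \emph{Perturbation determinants and trace formulas for singular perturbations}, arXiv:1212.6887.

\bibitem{McL00} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

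\bibitem{P01} A.~Pushnitski, \emph{The spectral shift function and the invariance principle}, J. Funct. Anal. \textbf{183} (2001), 269--320.

\bibitem{Y92} D.~R.~Yafaev, \emph{Mathematical Scattering Theory. General Theory}, Amer. Math. Soc., Providence, RI, 1992.

\bibitem{Y05} D.~R.~Yafaev, \emph{A trace formula for the Dirac operator}, Bull. London Math. Soc. \textbf{37} (2005), 908--918.

\end{thebibliography}

\end{document}
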